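\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[top=30mm,right=25mm,bottom=30mm,left=25mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorema}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{examp}[lemma]{Example}

\DeclareMathOperator{\Irr}{Irr}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ep}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\reg}{\rho_P^{reg}}

\begin{document}

\title[Minimal polynomials of $p$-elements: a uniform proof]{Minimal polynomials and cyclic Sylow subgroups\\ of finite groups of Lie type: a uniform proof}
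\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Tiep and Zalesski on minimal polynomials of elements of cyclic Sylow subgroups in cross-characteristic representations of groups of Lie type. All types are treated together, and two general facts about blocks are the only input from modular representation theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the main theorem of Tiep and Zalesski \cite[Theorem 1]{TZ25}. That theorem concerns the degree $\deg\phi(g)$ of the minimal polynomial of an element $g$ in a representation $\phi$. We prove it in the following form.

\begin{theorema}\label{main}
Let $G$ be a universal quasisimple group of Lie type in characteristic $r$, not of type $A_1$, and let $g$ lie in a cyclic Sylow $p$-subgroup $P$ of $G$, where $p\ne r$. Let $\phi$ be a non-trivial absolutely irreducible representation of $G$ in characteristic $\ell\geq 0$, where $\ell\neq p,r$. Suppose that $(G,|g|,\dim\phi)\neq(\SL_3(2),7,3)$. Then
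$$\deg\phi(g)=|g|\quad\text{or}\quad \deg\phi(g)=|g|-1.$$
In the second case $g$ generates $P$ and $1$ is not an eigenvalue of $\phi(g)$.
\end{theorema}

The hypothesis on $G$ means that $G$ is quasisimple and equals the fixed point group $\GG^\F$ of a Steinberg endomorphism $\F$ of a simple, simply connected algebraic group $\GG$. The Suzuki and Ree groups are included. For the excluded triple one has $\deg\phi(g)=3$, so the condition $G\ne A_1(q)$ in \cite{TZ25} must be understood to rule out $\SL_3(2)\cong\PSL_2(7)$. Thus Theorem \ref{main} contains the whole of \cite[Theorem 1]{TZ25}.

Lower bounds for $\deg\phi(g)$ originate in the work of Hall and Higman \cite{HH} on $p$-solvable groups; see \cite{Z25} for a survey. For quasisimple groups with cyclic Sylow $p$-subgroups, the cases $\ell=0$ and $\ell=p$ were settled by Zalesski \cite{Z99}. For arbitrary $\ell\ne r$, the classical groups were studied in \cite{DZ,TZ08} and the exceptional groups of small rank in \cite{TZ22}. The proof in \cite{TZ25}, the only earlier one known to us, builds on these four papers and treats the linear, unitary, orthogonal, symplectic and exceptional groups in turn. A good part of that analysis also serves to restrict the pairs $(G,|g|)$ for which the value $|g|-1$ can occur \cite[Theorem 2]{TZ25}. We do not reprove that list.

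We use no result of these papers. Instead, we determine the shape of the restriction to $P$ of every irreducible Brauer character.

\begin{theorema}\label{shape}
Let $G=\GG^\F$, where $\GG$ is a simple algebraic group in characteristic $r$ and $\F$ is a Steinberg endomorphism. Let $P\ne1$ be a cyclic Sylow $p$-subgroup of $G$, $p\neq r$, and set
$$L=C_G(P),\qquad N=N_G(P),\qquad e=|N:L|,\qquad D=|G:L|_{r'}.$$
Let $\beta$ be the (Brauer) character of an absolutely irreducible representation of $G$ in characteristic $\ell\neq p,r$. Then one of the following holds.
\begin{enumerate}[\rm(I)]
\item $\beta$ is constant on $P\smallsetminus\{1\}$.
\item There are a sign $\ep$ and an $N$-orbit of $e$ non-trivial linear characters of $P$, with sum $\eta$, such that
$$\beta|_P=\frac{\beta(1)}{D}\bigl(a\cdot\reg+\ep\eta\bigr),\qquad\text{where } a=\frac{D-\ep e}{|P|}$$
and $\reg$ is the regular character of $P$.
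\end{enumerate}
\end{theorema}

Theorem \ref{main} follows from this and the inequality $D\geq|P|$ of Lemma \ref{index}. The only case distinction by type is a comparison of group orders at the end of the proof of that lemma.

The closest earlier results are those of \cite[\S4]{TZ08}, \cite[\S3]{TZ22} and \cite[Lemmas 3.10 and 3.12]{TZ25}. They assume that the non-identity elements of $P$ are regular. Under further hypotheses on $G$, they use the theorem of Brou\'e and Michel \cite{BM} to show that $\beta$ is either constant on $P\smallsetminus\{1\}$ or liftable, and the liftable case is then covered by \cite{Z99}. We take from this work the idea of proving constancy through the Lusztig series of $p'$-elements and passing to Brauer characters block by block.

Our argument differs in three respects. First, $P$ is central in a Levi subgroup, which can play the role of the maximal torus, so no reduction to regular elements is needed. Secondly, liftability is replaced by the linear relation in (II), which spreads through a block by the congruence for central characters. This makes \cite{BM} unnecessary. Thirdly, Lemma \ref{index} replaces the classification in \cite{Z99}. Note that Lemma \ref{levi} is a version, for groups of Lie type, of Blau's theorem \cite{B} that cyclic Sylow subgroups of simple groups are trivial intersection sets. Also, for $\ell=0$ the form of (II) is familiar from the exceptional characters of Brauer and Dade \cite{D}. Neither of these results is used below.

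\medskip
{\it Notation.} For a finite group $X$ we set $X^\#=X\smallsetminus\{1\}$. We write $\Irr(X)$ for the set of ordinary irreducible characters, $1_X$ for the trivial character, $(\ ,\ )$ for the inner product and $\psi^X$ for an induced character. The $r$-part and the $r'$-part of an integer $m$ are $m_r$ and $m_{r'}$.

Algebraic groups are over $\overline{\mathbb F}_r$ and are denoted by bold letters. If $\HH$ is $\F$-stable, then $H=\HH^\F$. The identity components of a centralizer and of the center are $C^\circ_\HH(x)$ and $Z^\circ(\HH)$. A {\it Levi subgroup} is the centralizer of a torus; an $\F$-stable one need not lie in a proper $\F$-stable parabolic subgroup. For $\HH$ connected reductive, $\St_H$ is the Steinberg character and $\ep_\HH=(-1)^k$, where $k$ is the relative rank of $\HH$. The dual group is $\HH^*$, and its Steinberg endomorphism is again called $\F$. Finally, $R_\MM^\HH$ is Lusztig induction from an $\F$-stable Levi subgroup $\MM$, for any fixed choice of parabolic subgroup.

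\section{Preliminaries}

By {\it Burnside's theorem} we mean the fact that a finite group has a normal $p$-complement if a Sylow $p$-subgroup is central in its normalizer. For a prime $\ell$, let $\mm$ be a maximal ideal containing $\ell$ in the ring of algebraic integers.

\begin{lemma}\label{block} {\rm \cite[Definition 3.1 and Lemma 3.16]{N}}
Let $B$ be an $\ell$-block of a finite group $X$.
\begin{enumerate}[\rm(i)]
\item For each $x\in X$, the algebraic integers $\omega_\chi(x)=|X:C_X(x)|\,\chi(x)/\chi(1)$ with $\chi\in\Irr(B)$ are all congruent modulo $\mm$.
\item Each irreducible Brauer character in $B$ agrees on $\ell'$-elements with an integral linear combination of the characters in $\Irr(B)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{cong}
Let $P$ be an abelian $\ell'$-group, and let $\eta,\eta'$ be multiplicity-free characters of $P$.
\begin{enumerate}[\rm(i)]
\item If $\eta$ is constant modulo $\mm$ on $P^\#$, then $\eta$ is constant on $P^\#$.
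\item If $\eta\equiv\eta'\pmod\mm$ on $P$, then $\eta=\eta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\lambda\in\Irr(P)$ the multiplicity $(\eta,\lambda)$ is $0$ or $1$. So it is determined by the residue of $|P|(\eta,\lambda)=\sum_{x\in P}\eta(x)\lambda(x^{-1})$ modulo $\mm$, which gives (ii). If $\eta\equiv c$ on $P^\#$, then this residue is $\eta(1)-c$ for every $\lambda\ne1_P$. So all non-trivial $\lambda$ have the same multiplicity, which gives (i).
\end{proof}

The remaining statements of this section are textbook results. They hold for arbitrary Steinberg endomorphisms; for the Suzuki and Ree groups see \cite[\S11]{DL} and \cite{GM}.

\begin{lemma}\label{alg}
Let $\GG$ be a semisimple algebraic group with a Steinberg endomorphism $\F$.
\begin{enumerate}[\rm(i)]
\item {\rm\cite[14.2, 14.20]{MT}} If $x\in G$ is semisimple, then $C^\circ_\GG(x)$ is reductive and the exponent of $C_\GG(x)/C^\circ_\GG(x)$ divides $|x|$.

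\item {\rm\cite[22.7, 24.15, 24.21]{MT}} The map $\F$ lifts to the simply connected covering group $\tilde\GG$ of $\GG$. The group $\tilde G$ is generated by $r$-elements, and $|\tilde G|=|G|$.

\item {\rm\cite[\S\S4.3, 4.4]{C}, \cite[\S8.2]{CE}} One has $|G^*|=|G|$. Duality gives a bijection $\MM\mapsto\MM^*$ between the $G$-classes of $\F$-stable Levi subgroups of $\GG$ and the $G^*$-classes of those of $\GG^*$. It preserves $\dim\MM$ and $|Z^\circ(\MM)^\F|$. If $\MM=\TT$ is a maximal torus, then $T^*\cong\Irr(T)$.

\item {\rm\cite[\S\S2.9, 3.3]{C}} Let $\GG$ be simple of rank $n$, and let $d_1\le\dots\le d_n$ be the degrees of its Weyl group. Let $\TT$ be an $\F$-stable maximal torus, and let $q$ be the common absolute value of the eigenvalues of $\F$ on the character lattice of $\TT$. Then
$$|T|\le(q+1)^n\qquad\text{and}\qquad |G|_{r'}\geq\prod_{i=1}^n(q^{d_i}-1).$$
\end{enumerate}
\end{lemma}

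In (iv), $q^2$ is an odd power of $r$ for the Suzuki and Ree groups, and $q$ is a power of $r$ otherwise.

\begin{theo}[Deligne, Lusztig]\label{dl}
Let $\GG$ be a connected reductive group with a Steinberg endomorphism $\F$, and let $\MM$ be an $\F$-stable Levi subgroup with dual $\MM^*\le\GG^*$.
\begin{enumerate}[\rm(i)]
\item {\rm\cite[Theorem 6.5.9]{C}, \cite[Corollary 7.6]{DL}} Let $x\in G$ be semisimple and $\mathbf C=C^\circ_\GG(x)$. Then $\St_G(x)=\ep_\GG\ep_{\mathbf C}|C|_r$, and for $\chi\in\Irr(G)$,
\begin{equation}\label{value}
\St_G(x)\chi(x)=\sum_{\TT\ni x}\ \sum_{\theta\in\Irr(T)}\ep_\GG\ep_\TT\,(\chi,R_\TT^\GG(\theta))\,\theta(x),
\end{equation}
where $\TT$ runs over the $\F$-stable maximal tori containing $x$.

\item {\rm\cite[Corollary 12.18]{DM}} If $\psi\in\Irr(M)$, then $\St_G\cdot \ep_\GG\ep_\MM R_\MM^\GG(\psi)=(\St_M\cdot\psi)^G$.

\item {\rm\cite[Theorem 8.24]{CE}, \cite[\S2.6]{GM}} The set $\Irr(G)$ is the disjoint union of the rational Lusztig series $\EC(G,s)$, indexed by the classes of semisimple elements $s\in G^*$, and $1_G\in\EC(G,1)$. If $\chi\in\EC(G,s)$ and $(\chi,R_\TT^\GG(\theta))\ne0$, then $\theta$ has order $|s|$.

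\item {\rm\cite[Theorem 8.27]{CE}, \cite[\S3.3]{GM}} Let $s\in M^*$ be semisimple, and suppose that $\MM^*$ contains $C^\circ_{\GG^*}(s)$ and $C_{G^*}(s)$. Then $\ep_\GG\ep_\MM R_\MM^\GG$ is a bijection from $\EC(M,s)$ to $\EC(G,s)$.
\end{enumerate}
\end{theo}

\section{Cyclic Sylow $p$-subgroups}

In this section we keep the hypotheses and notation of Theorem \ref{shape}. Fix $z\in P$ of order $p$, and set $\LL=C^\circ_\GG(z)$ and $\ep=\ep_\GG\ep_\LL$.

\begin{lemma}\label{levi}
The group $\LL$ is an $\F$-stable Levi subgroup, and $P\le Z^\circ(\LL)$. For every $x\in P^\#$,
$$C^\circ_\GG(x)=\LL\qquad\text{and}\qquad C_G(x)=\LL^\F=L.$$
In addition, $L$ has a normal $p$-complement.
\end{lemma}

\begin{proof}
A maximal torus containing a generator of $P$ lies in $\LL$, so $P\le\LL^\F$. By Lemma \ref{alg}(i), $C_G(z)/\LL^\F$ is a $p$-group. It is trivial, as $P$ is a Sylow $p$-subgroup of $G$. A $p'$-automorphism of the cyclic group $P$ that fixes $z$ is the identity. So $\LL^\F$ has a normal $p$-complement by Burnside's theorem.

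Consider the semisimple group $\HH=\LL/Z^\circ(\LL)$ and its simply connected covering group $\tilde\HH$. By Lang's theorem $H=\LL^\F/Z^\circ(\LL)^\F$, so $H$ has a normal $p$-complement. This complement contains the image of $\tilde H$, because $\tilde H$ is generated by $r$-elements (Lemma \ref{alg}(ii)). Hence a Sylow $p$-subgroup of $\tilde H$ lies in the kernel of the covering, which is central. By Burnside's theorem $\tilde H$ has a normal $p$-complement, which contains all $r$-elements and so equals $\tilde H$. Thus $|H|=|\tilde H|$ is coprime to $p$, that is, $P\le Z^\circ(\LL)$.

For $x\in P^\#$ we now have $\LL\le C_\GG(P)\le C_\GG(x)\le C_\GG(z)$, which gives the displayed equalities. Finally, the centralizer of the torus $Z^\circ(\LL)$ is connected, contains $\LL$ and centralizes $z$. So it equals $\LL$.
\end{proof}

It follows that $N/L$ acts semiregularly on $P^\#$. As it acts by power maps, it is also semiregular on $\Irr(P)\smallsetminus\{1_P\}$. We call the sum of the characters in an orbit on the latter set an {\it orbit sum}. Every orbit sum is multiplicity-free of degree $e$, and $e<|P|$.

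\begin{lemma}\label{dual}
The group $G^*$ has a cyclic Sylow $p$-subgroup $P^*\neq1$, and $\LL^*:=C^\circ_{\GG^*}(P^*)$ is a Levi subgroup dual to $\LL$.
\end{lemma}

\begin{proof}
We use Lemma \ref{alg}(iii). An $\F$-stable maximal torus $\TT$ of $\LL$ contains $P$. So $T^*\cong T$ has a cyclic subgroup $P^*$ of order $|P|=|G^*|_p$, and Lemma \ref{levi} applies to $\GG^*$ too.

Let $\MM$ be an $\F$-stable Levi subgroup of $\GG$ such that $p$ divides $|Z^\circ(\MM)^\F|$. Then $\MM$ centralizes a $G$-conjugate of $z$, so it is $G$-conjugate to a subgroup of $\LL$. Therefore $\LL$ is, up to $G$-conjugacy, the unique such $\MM$ of largest dimension. The same description holds for $\LL^*$ in $\GG^*$, and duality preserves it.
\end{proof}

\begin{lemma}\label{ord}
\begin{enumerate}[\rm(i)]
\item Let $\psi\in\Irr(L)$ with $P\not\le\ker\psi$. Then $\chi=\ep R_\LL^\GG(\psi)$ is a non-trivial irreducible character of $G$, and there is an orbit sum $\eta$ such that
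\begin{equation}\label{exc}
\chi(1)=D\psi(1),\qquad \chi(x)=\ep\psi(1)\eta(x)\quad\text{for }x\in P^\#.
\end{equation}
\item Every other irreducible character of $G$ is constant on $P^\#$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\chi\in\EC(G,s)$ with $p\nmid|s|$, and let $x\in P^\#$. By Lemma \ref{levi}, $\St_G(x)=\ep|L|_r$, and the maximal tori containing $x$ are exactly those of $\LL$. By Theorem \ref{dl}(iii), each $\theta$ that contributes to \eqref{value} has $p'$-order, so $\theta(x)=1$. Hence $\chi(x)$ does not depend on $x\in P^\#$.

As $P$ is central in $\LL$, the same argument works in $\LL$ for all $x\in P$, including $x=1$. It shows that $P\le\ker\psi$ whenever $\psi\in\EC(L,s)$ with $p\nmid|s|$.

\smallskip
(b) Every semisimple element $s\in G^*$ of order divisible by $p$ is conjugate to an element of $L^*$, as it centralizes its $p$-part $t\ne1$. If $s\in L^*$, then $t\in P^*$, so Lemma \ref{levi} for $\GG^*$ gives
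$$C^\circ_{\GG^*}(s)\le C^\circ_{\GG^*}(t)=\LL^*\qquad\text{and}\qquad C_{G^*}(s)\le C_{G^*}(t)=L^*.$$
By Lemma \ref{dual} and Theorem \ref{dl}(iv), $\ep R_\LL^\GG$ maps $\EC(L,s)$ bijectively onto $\EC(G,s)$.

\smallskip
(c) Let $\psi\in\Irr(L)$ be arbitrary, and set $\chi=\ep R_\LL^\GG(\psi)$. Then $\psi|_P=\psi(1)\lambda$ for some $\lambda\in\Irr(P)$. By Theorem \ref{dl}(ii),
$$\St_G\cdot\chi=(\St_L\cdot\psi)^G.$$
At the identity this reads $|G|_r\,\chi(1)=|G:L|\,|L|_r\,\psi(1)$, so $\chi(1)=D\psi(1)$. Now let $x\in P^\#$. If $h\in G$ and $hxh^{-1}\in L$, then $hxh^{-1}\in P^\#$. In that case $hLh^{-1}=C_G(hxh^{-1})=L$, so $h\in N$. As $\St_L$ takes the value $|L|_r$ on $P$, evaluation at $x$ gives
$$\ep|L|_r\,\chi(x)=|L|_r\,\psi(1)\sum_{w\in N/L}\lambda^w(x).$$
Thus \eqref{exc} holds if $\lambda\ne1_P$, and $\chi$ is constant on $P^\#$ if $\lambda=1_P$.

\smallskip
If $\psi$ is as in (i), then $\psi\in\EC(L,s)$ with $p$ dividing $|s|$, by (a). So (i) follows from (b) and (c). Conversely, suppose that $\chi\in\Irr(G)$ is not constant on $P^\#$. By (a) and (b), $\chi=\ep R_\LL^\GG(\psi)$ for some $\psi\in\Irr(L)$, and $P\not\le\ker\psi$ by (c). This proves (ii).
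\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{shape}}]
Suppose that $\beta$ is not constant on $P^\#$. The two sides of the formula in (II) agree at $1$. So it suffices to find an orbit sum $\eta$ such that $f=\beta$ satisfies
\begin{equation}\label{lin}
Df(x)=\ep f(1)\eta(x)\qquad\text{for all }x\in P^\#.
\end{equation}
For $\ell=0$ this is Lemma \ref{ord}. Let $\ell>0$, and let $B$ be the $\ell$-block of $\beta$. By Lemma \ref{block}(ii), some $\chi\in\Irr(B)$ is not constant on $P^\#$. Then $\chi$ satisfies \eqref{exc} with an orbit sum $\eta$ that is not constant on $P^\#$. As $C_G(x)=L$ for $x\in P^\#$, Lemma \ref{block}(i) gives, for every $\chi'\in\Irr(B)$,
\begin{equation}\label{central}
\omega_{\chi'}(x)\equiv\omega_\chi(x)=\ep\,|G:L|_r\,\eta(x)\pmod\mm\qquad\text{for all }x\in P^\#.
\end{equation}
The factor $\ep|G:L|_r$ is invertible modulo $\mm$, because $\ell\ne r$.

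By \eqref{central} and Lemma \ref{cong}(i), $\chi'$ is not constant on $P^\#$. So $\chi'$ also has the form \eqref{exc}, with some orbit sum $\eta'$, and $\omega_{\chi'}(x)=\ep|G:L|_r\,\eta'(x)$. Now \eqref{central} says that $\eta'\equiv\eta\pmod\mm$ on $P^\#$. As $\eta'(1)=e=\eta(1)$, Lemma \ref{cong}(ii) yields $\eta'=\eta$.

Thus all characters in $\Irr(B)$ satisfy \eqref{lin} with the same $\eta$. This condition is linear in $f$ and involves only $\ell'$-elements. So $\beta$ satisfies it by Lemma \ref{block}(ii).
\end{proof}

\section{Quasisimple groups}

We keep the notation of Section 3. From now on $G$ is as in Theorem \ref{main}, so $\GG$ has rank $n\ge2$. As $G$ is perfect, Burnside's theorem shows that $p$ is odd and $P\not\le Z(G)$.

\begin{lemma}\label{index}
We have $D\ge|P|$, unless $G=\SL_3(2)$ and $p=7$.
\end{lemma}

\begin{proof}
Suppose that $D<|P|$.

\smallskip
(a) We first show that $\LL$ is a torus. As $L$ has a normal $p$-complement, it has a linear character that is non-trivial on $P$. By Lemma \ref{ord}(i), there is a non-trivial $\chi\in\Irr(G)$ with
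$$\chi|_P=a\cdot\reg+\ep\eta,\qquad a=(D-\ep e)/|P|.$$
Here $a<1$ if $\ep=1$, and $a<2$ if $\ep=-1$. So the multiplicities $a$ and $a+\ep$ are less than $2$, and $\chi|_P$ is multiplicity-free. In a representation affording $\chi$, the centralizer $L$ of $P$ therefore acts diagonally. Hence $[L,L]\le\ker\chi\le Z(G)$, and $L$ is nilpotent. If $\LL$ were not a torus, the unipotent radicals of two opposite $\F$-stable Borel subgroups of $\LL$ would give two distinct Sylow $r$-subgroups of $L$. So $\LL$ is a maximal torus of $\GG$.

\smallskip
(b) By Lemma \ref{alg}(iv) we now have $|P|\le|L|\le(q+1)^n$ and
\begin{equation}\label{small}
\prod_{i=1}^n(q^{d_i}-1)\le|G|_{r'}=D\,|L|<|P|\,(q+1)^n\le(q+1)^{2n}.
\end{equation}
The groups with $q<2$ are not perfect, so $q\ge2$. The ratio $(q^d-1)/(q+1)^2$ increases with $q$ and with $d\geq2$, and it exceeds $1$ for $d\ge4$. Also $d_i\ge i+1$ for all $i$. Hence each line of the following table contradicts \eqref{small}.
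$$\begin{array}{l|l|l|l}
\text{type of }\GG&\text{degrees}&\text{range of }q&\text{check at the least }q\\ \hline
n\ge4&d_i\geq i+1&q\ge2&3\cdot7\cdot15\cdot31>3^8\\
G_2;\ B_3,C_3&2,6;\ \ 2,4,6&q\ge2&3\cdot63>3^4\\
A_3&2,3,4&q\ge3&8\cdot26\cdot80>4^6\\
B_2&2,4&q\ge\sqrt8&7\cdot63>4^4>(\sqrt8+1)^4\\
A_2&2,3&q\ge4&15\cdot63>5^4
\end{array}$$

As $\Sp_4(2)$ and $\SU_3(2)$ are not perfect, five groups remain. For $\SL_3(3)$, $\SU_3(3)$, $\SL_4(2)$ and $\SU_4(2)$ we have, respectively,
$$|G|_{r'}=208,\ 224,\ 315,\ 405\qquad\text{and}\qquad (q+1)^n=16,\ 16,\ 27,\ 27.$$
Since $|P|$ is odd and at most $(q+1)^n$, it is at most $13$, $7$, $9$, $5$, respectively. So the strict inequality in \eqref{small} fails. This leaves $G=\SL_3(2)$, where $p=3$ gives $D=7>|P|$. Hence $p=7$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
We may assume that $g\ne1$ and that the ground field is algebraically closed. Let $\beta$ be the (Brauer) character of $\phi$. We claim that every non-trivial $\lambda\in\Irr(P)$ occurs in $\beta|_P$.

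Suppose first that $\beta$ is constant on $P^\#$. Then all non-trivial $\lambda$ have the same multiplicity in $\beta|_P$. It is non-zero, as otherwise $P\le\ker\phi\le Z(G)$.

Suppose next that $\beta$ is not constant on $P^\#$. If $(G,p)=(\SL_3(2),7)$, then the only ordinary irreducible characters that are not constant on $P^\#$ are the two of degree $3$. They have defect zero for every prime other than $2$ and $7$. So $\beta(1)=3$ by Lemma \ref{block}(ii), which is the excluded case. Thus $D\ge|P|>e$ by Lemma \ref{index}. In Theorem \ref{shape}(II) we then have $a>0$ if $\ep=1$, and $a>1$ if $\ep=-1$. So both $a$ and $a+\ep$ are positive, and every $\lambda\in\Irr(P)$ occurs in $\beta|_P$. The claim follows.

As $p\ne\ell$, the degree $\deg\phi(g)$ is the number of distinct eigenvalues of $\phi(g)$. If $\langle g\rangle=P$, the claim says that every $|g|$-th root of unity other than $1$ is an eigenvalue. If $\langle g\rangle\ne P$, then every linear character of $\langle g\rangle$ extends to a non-trivial character of $P$, so $\deg\phi(g)=|g|$.
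\end{proof}

\begin{examp}
The value $|g|-1$ is attained for $G=\SL_3(3)$ and $|g|=13$: the character of degree $12$ restricts to $P$ as $\reg-1_P$.

Theorem \ref{shape} also holds in type $A_1$, and it shows why this type is excluded from Theorem \ref{main}. Let $G=\SL_2(q)$ with $q>2$ even and $|P|=q+1$. Then $D=q-1$, $e=2$ and $\ep=-1$, so $a=1$. The characters of degree $q-1$ restrict to $P$ as $\reg-\eta$, and so a generator of $P$ has only $|P|-2$ distinct eigenvalues.
\end{examp}

\end{document}
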